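\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ann}{Ann}
\newcommand{\kk}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}

\begin{document}
\title{Whittaker Modules for Generalized Weyl Algebras\\ by Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{ABSTRACT}\end{center}
\begin{quote}\small
We give a short proof of the theorem of Benkart and Ondrus that the Whittaker
pairs $(V,w)$ of a fixed type $\zeta$ over a generalized Weyl algebra
$A=R(\phi,t)$ correspond bijectively to the $\phi$-stable left ideals of $R$.
Two congruences and a degree argument show that
$A=R\oplus\sum_i A(X_i-\zeta_i)$. The bijection and the formula for $\ann_A(w)$
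are both read off from this splitting, with no action to construct and no module
homomorphism to verify. We then obtain their formula for $\ann_A(V)$ and extend it
to the case where some of the $t_i$ annihilate $V$.
\end{quote}

\section{Introduction}

This note concerns the classification of Whittaker modules for the generalized
Weyl algebras of Bavula \cite{Ba}. The classification is due to Benkart and Ondrus
\cite{BO}, and we keep their hypotheses and notation.

Let $R$ be a unital algebra over a field $\kk$, and let $\I$ be any index set.
Choose commuting automorphisms $\phi_i$ of $R$ and nonzero central elements
$t_i\in R$, one of each for every $i\in\I$. The \emph{generalized Weyl algebra}
$A=R(\phi,t)$ is obtained by adjoining to $R$ elements $X_i,Y_i$ subject to
\begin{gather}
Y_iX_i=t_i,\qquad X_iY_i=\phi_i(t_i),\label{eq:YX}\\
X_ir=\phi_i(r)X_i,\qquad Y_ir=\phi_i^{-1}(r)Y_i\qquad(r\in R),\label{eq:Xr}\\
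[X_i,X_j]=[Y_i,Y_j]=[X_i,Y_j]=0\qquad(i\neq j).\label{eq:comm}
\end{gather}
\textbf{As in \cite{BO}, $R$ is a left Noetherian domain and is a subalgebra of
$A$.} It need not be commutative, and $\I$ may be infinite.
Remark~\ref{rem:general} explains what the inclusion $R\subseteq A$ requires of
$\phi$ and $t$.

Fix nonzero scalars $\zeta=(\zeta_i)_{i\in\I}$. A \emph{Whittaker pair of type
$\zeta$} consists of an $A$-module $V$ and a vector $w$ with $V=Aw$ and
$X_iw=\zeta_iw$ for every $i$. We allow $V=0$. An isomorphism of pairs is a module
isomorphism that matches the chosen vectors. A left ideal $Q$ of $R$ is
\emph{$\phi$-stable} when $\phi_i(Q)\subseteq Q$ for every $i$.

For a complex semisimple Lie algebra, Kostant \cite{K} parametrized the Whittaker
modules of a nonsingular type by the ideals of the center of the enveloping
algebra. The main theorem of Benkart and Ondrus \cite[Thm.~3.12]{BO} is the
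analogue for $A$: the map $(V,w)\mapsto\ann_R(w)$ is a bijection from isomorphism
classes of Whittaker pairs to $\phi$-stable left ideals. Their proof defines an
action on $R$ by formulas and rests on three verifications: that the formulas
respect the relations of $A$, that $r\mapsto rw$ is $A$-linear, and that the
submodules are the stable left ideals. Futorny and Hartwig \cite[Sec.~9]{FH}
extended the theorem along these lines to a class of twisted generalized Weyl
algebras. For $|\I|=1$, Lopes and Nilsson \cite[Sec.~1]{LN} recovered the
description of the submodules within a larger family of explicit actions on $R$.

We work instead inside $A$, with the left ideal
\[
L=\sum_{i\in\I}A(X_i-\zeta_i).
\]
After some preliminaries in Section~\ref{sec:basic}, we show in
Section~\ref{sec:split} that $A=R\oplus L$, and the bijection
(Theorem~\ref{thm:main}) follows. A degree argument takes the place of the first
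verification, the second is not needed, and the third is contained in the
congruences that give $A=R+L$. The same proof yields the formula for $\ann_A(w)$
in Section~\ref{sec:annw}, which in \cite[Sec.~4]{BO} needs a separate argument
with a normal form and two inductive lemmas. Section~\ref{sec:annV} derives the
formula for $\ann_A(V)$ without the freeness of $A$ over $R$ and without passing
to a quotient algebra. Examples appear in Section~\ref{sec:ex}.

The degree argument adapts the classical device of homogenization; compare
\cite[Prop.~2.2.5]{G} and, for noncommutative rings, \cite{LV}. The module $A/L$
is the induced module of \cite{K}, mentioned as an alternative construction in
\cite[Rem.~3.7]{BO}. Lemma~\ref{lem:stable} and its proof come from
\cite[Lem.~2.11]{BO}, and \eqref{eq:cong} is the calculation of
\cite[Lem.~2.7]{BO} carried out modulo $L$. Everything that we use is proved below.

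\section{Basic facts about the grading and stable ideals}\label{sec:basic}

The generators $\zeta_i^{-1}X_i$ and $\zeta_iY_i$ again satisfy
\eqref{eq:YX}--\eqref{eq:comm}. After renaming them, \emph{we may take all
$\zeta_i=1$ in the proofs.}

Let $\Lambda=\bigoplus_{i\in\I}\mathbb Ze_i$, ordered componentwise. The relations
are homogeneous for $\deg R=0$, $\deg X_i=e_i$, $\deg Y_i=-e_i$, so they define a
grading $A=\bigoplus_{\alpha\in\Lambda}A_\alpha$. Write
$\phi^\alpha=\prod_i\phi_i^{\alpha_i}$ for $\alpha\in\Lambda$, and
$X^\gamma=\prod_iX_i^{\gamma_i}$ for $\gamma\geq0$.

\begin{lem}\label{lem:regular}
If $r\in R$ and $rX^\gamma=0$, then $r=0$.
\end{lem}
\begin{proof}
This is clear for $\gamma=0$. If $\gamma_i>0$, then
$0=rX^\gamma Y_i=r\phi^\gamma(t_i)X^{\gamma-e_i}$. Induction gives
$r\phi^\gamma(t_i)=0$, and $R$ is a domain.
\end{proof}

\begin{lem}\label{lem:stable}
Every $\phi$-stable left ideal $Q$ satisfies $\phi_i^{-1}(Q)=Q$ for all $i$.
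\end{lem}
\begin{proof}
The left ideals $\phi_i^{-k}(Q)$ increase with $k$, so
$\phi_i^{-k-1}(Q)=\phi_i^{-k}(Q)$ for some $k$. Apply $\phi_i^k$.
\end{proof}

\section{Splitting off the base ring}\label{sec:split}

Write $\equiv$ for congruence modulo $L$. Since $aX_i\equiv a$ for all $a\in A$,
every $r\in R$ satisfies
\begin{equation}\label{eq:cong}
X_ir=\phi_i(r)X_i\equiv\phi_i(r),\qquad
Y_ir\equiv\phi_i^{-1}(r)Y_iX_i=t_i\phi_i^{-1}(r).
\end{equation}

\begin{lem}\label{lem:split}
\textup{(a)} If $Q$ is a $\phi$-stable left ideal of $R$, then $Q+L$ is a left
ideal of $A$. \quad\textup{(b)} $A=R\oplus L$.
\end{lem}
\begin{proof}
(a) By \eqref{eq:cong} and Lemma~\ref{lem:stable}, $Q+L$ is closed under left
multiplication by $X_i$ and $Y_i$, as well as by $R$.

(b) By (a), $R+L$ is a left ideal. It contains $1$, so it equals $A$.

Now let $r\in R\cap L$, and write $r$ as a finite sum of terms $aX_i-a$ with each
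$a$ homogeneous. Choose $\gamma\geq0$ in $\Lambda$ that is an upper bound for the
degrees of all these $a$ and $aX_i$. Define a linear map
\[
H:\bigoplus_{\alpha\leq\gamma}A_\alpha\to A_\gamma,\qquad
H(b)=bX^{\gamma-\alpha}\quad\text{for } b\in A_\alpha .
\]
As the $X_i$ commute, $H(aX_i)=H(a)$ for each term of the sum. Hence
$rX^\gamma=H(r)=0$, and $r=0$ by Lemma~\ref{lem:regular}.
\end{proof}

\begin{thm}[{\cite[Thm.~3.12]{BO}}]\label{thm:main}
The assignment $(V,w)\mapsto\ann_R(w)$ is a bijection from the isomorphism classes
of Whittaker pairs of type $\zeta$ onto the $\phi$-stable left ideals of $R$.
\end{thm}
\begin{proof}
A cyclic module with a chosen generator $w$ is determined up to isomorphism by
$N=\ann_A(w)$, and every left ideal $N$ arises, from $(A/N,\,1+N)$. The pair is
Whittaker of type $\zeta$ exactly when $N\supseteq L$, and $\ann_R(w)=N\cap R$.

Because $A=R\oplus L$, the maps
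\[
N\mapsto N\cap R\qquad\text{and}\qquad Q\mapsto Q+L
\]
are inverse bijections between the subspaces of $A$ containing $L$ and the
subspaces of $R$. The second takes $\phi$-stable left ideals to left ideals, by
Lemma~\ref{lem:split}(a). The first takes left ideals to $\phi$-stable left ideals,
since $\phi_i(r)\equiv X_ir\in N$ for $r\in N\cap R$.
\end{proof}

Both maps preserve inclusions, so the simplicity criterion follows.

\begin{cor}[{\cite[Cor.~3.13]{BO}}]
The module in a Whittaker pair $(V,w)$ is simple exactly when $\ann_R(w)$ is
maximal among the proper $\phi$-stable left ideals of $R$.
\end{cor}

\begin{rem}
Since $A=R+L$, we have $V=Rw$. For commutative $R$ this gives
$\ann_R(w)=\ann_R(V)$, so Theorem~\ref{thm:main} then classifies the Whittaker
modules of type $\zeta$ themselves.
\end{rem}

\begin{rem}
The proof uses the grading, the relations \eqref{eq:YX} and \eqref{eq:Xr}, and
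$[X_i,X_j]=0$. It uses neither the other relations in \eqref{eq:comm} nor the fact
that the listed relations form a presentation. It therefore applies unchanged to
a twisted generalized Weyl algebra in which the $X_i$ commute, under the same
assumptions on $R$ and $t$; compare \cite[Sec.~9]{FH}.
\end{rem}

\begin{rem}\label{rem:general}
For completeness, we check that the standing convention $R\subseteq A$ is
equivalent to the usual condition $\phi_i(t_j)=t_j$ for $i\neq j$. As observed in
\cite[Sec.~1]{BO}, $X_i$ commutes with $t_j=Y_jX_j$, so $(t_j-\phi_i(t_j))X_i=0$.
Lemma~\ref{lem:regular} then gives the condition.

Conversely, assume the condition, and consider the operators of
\cite[Sec.~3]{BO}: $R$ acts on itself by left multiplication, $x_i=\phi_i$, and
$y_i=t_ix_i^{-1}$. Relations \eqref{eq:YX} and \eqref{eq:Xr} hold because
$x_irx_i^{-1}=\phi_i(r)$ and $t_i$ is central. Relations \eqref{eq:comm} hold
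because $x_i,t_i$ commute with $x_j,t_j$ for $i\neq j$. Thus $A$ acts on $R$ with
$r\cdot1=r$, and $R$ embeds in $A$.
\end{rem}

\section{A formula for $\ann_A(w)$}\label{sec:annw}

The annihilator of the cyclic vector was found in the course of the last section.

\begin{thm}[{\cite[Thm.~4.4]{BO}}]\label{thm:annw}
If $(V,w)$ is a Whittaker pair of type $\zeta$ and $Q=\ann_R(w)$, then
\[
\ann_A(w)=Q\oplus L=AQ+\sum_{i\in\I}A(X_i-\zeta_i).
\]
\end{thm}
\begin{proof}
The proof of Theorem~\ref{thm:main} gives $\ann_A(w)=Q\oplus L$. This left ideal
contains $Q$, so it contains $AQ$.
\end{proof}

Thus $rw\mapsto\overline r=r+Q$ identifies $V$ with $R/Q$. Applying
\eqref{eq:cong} to $w$ and restoring the scalars $\zeta_i$, we recover the formulas
from which \cite{BO} starts:
\begin{equation}\label{eq:action}
X_i\,\overline r=\zeta_i\,\overline{\phi_i(r)},\qquad
Y_i\,\overline r=\zeta_i^{-1}\,\overline{t_i\phi_i^{-1}(r)}.
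\end{equation}
The case $Q=0$ is the universal Whittaker module $A/L$.

\section{A formula for $\ann_A(V)$}\label{sec:annV}

For $\alpha\in\Lambda$, let $Z^\alpha$ be the product of the commuting factors
$X_i^{\alpha_i}$ (for $\alpha_i>0$) and $Y_i^{-\alpha_i}$ (for $\alpha_i<0$). Then
$A_\alpha=Z^\alpha R$. Indeed, in any word in the generators we can move elements
of $R$ to the right by \eqref{eq:Xr}, group the other letters by index using
\eqref{eq:comm}, and remove adjacent pairs $X_iY_i$ or $Y_iX_i$ by \eqref{eq:YX},
repeating until no such pair remains.

We also need Dedekind's lemma. Its standard proof, recalled here, is the
term-cancelling argument that also underlies \cite[Prop.~6.1]{BO}.

\begin{lem}\label{lem:dedekind}
Let $\sigma_1,\dots,\sigma_n$ be distinct automorphisms of a commutative domain
$D$, and let $v_1,\dots,v_n\in D$. If $\sum_k\sigma_k(d)v_k=0$ for all $d\in D$,
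then every $v_k$ is $0$.
\end{lem}
\begin{proof}
For $s\in D$, subtract $\sigma_n(s)$ times the relation at $d$ from the relation at
$sd$. This leaves $\sum_{k<n}\sigma_k(d)\bigl(\sigma_k(s)-\sigma_n(s)\bigr)v_k=0$
for all $d$. By induction on $n$, $(\sigma_k(s)-\sigma_n(s))v_k=0$ for all $s$ and
all $k<n$. Hence $v_k=0$ for $k<n$, and $d=1$ gives $v_n=0$.
\end{proof}

When no $t_i$ lies in $Q$, the next theorem is \cite[Thm.~6.4]{BO}.

\begin{thm}\label{thm:annV}
Let $R$ be commutative, and let $(V,w)$ be a Whittaker pair for which
$Q=\ann_R(w)$ is prime. Suppose that no $\phi^\alpha$ with $\alpha\neq0$ induces
the identity on $R/Q$. Then
\[
\ann_A(V)=AQ+\sum_{i\,:\,t_i\in Q}AY_i .
\]
\end{thm}
\begin{proof}
Identify $V$ with the domain $D=R/Q$. By Lemma~\ref{lem:stable} the $\phi^\alpha$
induce automorphisms of $D$, and these are distinct by hypothesis. By
\eqref{eq:action}, each $X_i$ acts injectively, while $Y_i$ acts as zero if
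$t_i\in Q$ and injectively otherwise. As $QV=0$, the right-hand side
annihilates $V$.

Conversely, let $a=\sum_\alpha Z^\alpha c_\alpha$ annihilate $V$, where
$c_\alpha\in R$. For all $r\in R$,
\[
0=arw=\sum_\alpha\phi^\alpha(r)\,Z^\alpha c_\alpha w,
\]
so each $Z^\alpha c_\alpha w$ is $0$ by Lemma~\ref{lem:dedekind}. If $Z^\alpha$ has
a factor $Y_i$ with $t_i\in Q$, moving that factor to the right shows
$Z^\alpha c_\alpha\in AY_i$. Otherwise $Z^\alpha$ acts injectively, so
$c_\alpha w=0$ and $Z^\alpha c_\alpha\in AQ$.
\end{proof}

\section{Examples}\label{sec:ex}

In both examples $|\I|=1$, and we drop the subscripts.

\begin{exam}
Let $\kk$ have characteristic $0$, let $R=\kk[h,c]$ with $\phi(h)=h-1$ and
$\phi(c)=c$, and let $t\in R$ be nonzero. For $\vartheta\in\kk$, the ideal
$Q=R(c-\vartheta)$ is prime and $\phi$-stable, and $\phi$ has infinite order on
$R/Q\cong\kk[h]$. By Theorem~\ref{thm:annV}, the corresponding Whittaker module has
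\[
\ann_A(V)=
\begin{cases}
A(c-\vartheta)&\text{if $c-\vartheta$ does not divide $t$,}\\
A(c-\vartheta)+AY&\text{if $c-\vartheta$ divides $t$.}
\end{cases}
\]
For $t=c-h(h+1)$ we have $A\cong U(\mathfrak{sl}_2)$, and the first case is
Kostant's result that the annihilator is centrally generated; see also
\cite[Sec.~9]{BO}. The second case occurs for $t=c$ and $\vartheta=0$.
\end{exam}

\begin{exam}
The Noetherian hypothesis entered only through Lemma~\ref{lem:stable}, but it
cannot simply be deleted. Take $R=\kk[u_k\mid k\in\mathbb Z]$, $\phi(u_k)=u_{k+1}$
and $t=1$. The ideal $Q$ generated by the $u_k$ with $k\geq0$ is $\phi$-stable and
does not contain $u_{-1}$. In any Whittaker pair, however, $u_0w=0$ forces
$u_{-1}w=\zeta Yu_0w=0$. So $Q$ is not of the form $\ann_R(w)$.
\end{exam}

\end{document}
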